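\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Pmic}{\mathrm{P}_{\mathrm{mic}}}
\newcommand{\Pcan}{\mathrm{P}_{\mathrm{can}}}
\newcommand{\Emic}{\mathrm{E}_{\mathrm{mic}}}
\newcommand{\Ecan}{\mathrm{E}_{\mathrm{can}}}
\newcommand{\eee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\that}{\hat{\theta}}
\newcommand{\Jc}{\check{J}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

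\title{An elementary proof of breaking of ensemble equivalence\\
under a single subgraph constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The density of a graph $F$ inside a large dense random graph can be prescribed exactly
(\emph{microcanonical ensemble}) or on average (\emph{canonical ensemble}). Den Hollander and
Markering discovered that this one constraint can cause \emph{breaking of ensemble equivalence}
(BEE), and found the phase diagram in terms of the density and the number of edges of $F$. Their
proof builds on the large deviation principle for graphons, and hence on the regularity lemma.

We derive their criterion for BEE and their phase diagram from the chain rule for entropy, the
inequality of arithmetic and geometric means, and calculus. No large deviation principle and no graph
limit theory is needed. Their formulas for the specific relative entropy and the spectral signature
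follow with little extra work. Convergence of the Lagrange multipliers, previously assumed, comes out
of the proof. We also isolate a counting condition on the exact constraint that is implicit in the
earlier work, and show that it always holds for connected $F$ and cannot be dropped for
disconnected $F$.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and main results}
\label{s.intro}

Section~\ref{ss.back} describes the problem and the earlier proof, and Section~\ref{ss.prelim} fixes
notation. The theorems are in Section~\ref{ss.main}, and their meaning for a typical sample is
explained in Section~\ref{ss.typ}. Section~\ref{ss.disc} compares our argument with the literature.

\subsection{Background and motivation}
\label{ss.back}

A constraint on a random graph may be imposed on each sample or only on the mean. Maximising the
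entropy gives the microcanonical ensemble in the first case and the canonical ensemble in the second.
When their relative entropy is of the same order as the entropy of the graph itself, one speaks of
\emph{breaking of ensemble equivalence} (BEE); see \cite{T15} for the general theory.
\begin{itemize}
\item \underline{Several constraints:} BEE was found in \cite{SdMdHG15} for sparse graphs with a given
degree sequence, and in \cite{dHMRS18} for dense graphs with frustrated edge and triangle densities.
\item \underline{One constraint:} Den Hollander and Markering \cite{dHM23} showed that the density of
a single graph $F$ produces BEE in an interval of values as soon as $F$ has five or more edges. In
part of this interval they confirmed the proposal of \cite{DGHM21} that BEE is visible in the largest
eigenvalue.
\end{itemize}

The proof in \cite{dHM23} sits at the end of a long chain. The regularity lemma gives the large
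deviation principle of \cite{CV11}. This yields the variational formulas over graphons in
\cite{CD13,dHMRS18}. One of these is reduced to a scalar problem in \cite{CD13}, and the scalar
problem is analysed in \cite{RY13,LZ15}.

Our purpose is to replace this chain by a direct argument. Reveal the edges of an arbitrary random
graph one at a time, and record the conditional probability of each edge just before it is revealed.
The resulting matrix $Y$ carries exactly the entropy of the graph and, by a fourth moment computation,
almost the same density of $F$. The inequality of arithmetic and geometric means then shows that, for
a given density of $F$, a nearly optimal $Y$ is nearly constant. In the BEE-phase only two constants
are optimal. The canonical ensemble can meet the constraint by mixing them, and the microcanonical
ensemble cannot.

\subsection{Definitions and preliminaries}
\label{ss.prelim}

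\subsubsection{Subgraph densities}

Fix a simple graph $F$ with $m$ vertices, $k\geq1$ edges and maximum degree $d$. Isolated vertices
do not affect densities, so we assume that $F$ has none. A \emph{graphon} is a symmetric measurable
function $h\colon[0,1]^2\to[0,1]$, and
\[
t(F,h):=\int_{[0,1]^m}\prod_{\{i,j\}\in E(F)}h(x_i,x_j)\,\dd x_1\cdots\dd x_m .
\]
We identify a symmetric $n\times n$ matrix with the step function on the $n\times n$ grid that it
defines. Let $\cG_n$ be the set of simple graphs on $\{1,\dots,n\}$. For $G\in\cG_n$, let $h^G$ be
the graphon of its adjacency matrix, and put $T(G):=t(F,h^G)=n^{-m}\hom(F,G)$.

Let $\|\cdot\|_\op\leq\|\cdot\|_2$ be the norm of a kernel acting on $L^2[0,1]$. For a matrix it is
$n^{-1}$ times the spectral norm, so the largest eigenvalue of $G$ is $\lambda_n=n\|h^G\|_\op$. We have
\begin{equation}
\label{eq:count}
|t(F,h)-t(F,h')|\leq k\,\|h-h'\|_\op .
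\end{equation}
Indeed, replace $h$ by $h'$ one edge at a time. With the other $m-2$ variables fixed, each of the $k$
differences has the form $\iint f_1(x)(h-h')(x,y)f_2(y)\,\dd x\,\dd y$ with $0\leq f_1,f_2\leq1$.

\subsubsection{The two ensembles}

A \emph{constraint} is a sequence $T_n^*\in T(\cG_n)$ with a limit $T^*$. As in \cite{dHM23}, we
always take $T^*\in[2^{-k},1)$. The microcanonical ensemble $\Pmic$ is uniform on
$\Omega_n:=\{G\in\cG_n\colon T(G)=T_n^*\}$. The canonical ensemble is
\[
\Pcan(G):=\eee^{n^2[\theta_n^*T(G)-\psi_n(\theta_n^*)]},\qquad
\psi_n(\theta):=n^{-2}\log\sum_{G\in\cG_n}\eee^{n^2\theta T(G)},
\]
where the Lagrange multiplier $\theta_n^*$ is determined by $\Ecan[T]=T_n^*$. It exists for large $n$,
because then $0<T_n^*<T(K_n)$. Write $S_n(\P):=-\sum_G\P(G)\log\P(G)$. Since $\log\Pcan$ is affine in
$T$, and $T$ has the same mean in both ensembles, the relative entropy is
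\begin{equation}
\label{eq:rel}
S_n(\Pmic\mid\Pcan):=\Emic\Big[\log\frac{\Pmic}{\Pcan}\Big]=S_n(\Pcan)-S_n(\Pmic)\geq0 .
\end{equation}
Put $s_\infty:=\lim_n n^{-2}S_n(\Pmic\mid\Pcan)$ and
$\delta_\infty:=\lim_n n^{-1}(\Ecan[\lambda_n]-\Emic[\lambda_n])$ when the limits exist. The ensembles
are \emph{equivalent} if $s_\infty=0$. We say that there is \emph{BEE} if
$\liminf_n n^{-2}S_n(\Pmic\mid\Pcan)>0$.

\subsubsection{The scalar problem}

Let $I(u):=\frac12u\log u+\frac12(1-u)\log(1-u)$, and $I(h):=\int I(h(x,y))\,\dd x\,\dd y$ for a
graphon $h$. For real $k\geq1$ and $\theta\in\R$, put
\[
J(x)=J_k(x):=I(x^{1/k}),\qquad \psi(\theta):=\max_{u\in[0,1]}[\theta u^k-I(u)],
\]
and let $U(\theta)$ be the set of maximisers. The \emph{BEE-phase} is the set of $T^*\in[2^{-k},1)$
such that $T^{*\,1/k}$ lies in no $U(\theta)$ with $\theta\geq0$. Theorem~\ref{thm:crit} justifies the
name.

\begin{definition}{\bf [Admissibility]}
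A constraint is \emph{admissible} if $\liminf_n n^{-2}\log|\Omega_n|\geq-I(T^{*\,1/k})$.
\end{definition}

This says that the exact value $T_n^*$ is not exceptionally hard to attain: the Erd\H{o}s--R\'enyi
graph with the matching edge density supplies this many graphs with $T\approx T^*$. The condition is
implicit in \cite{dHM23}; see item~3 in Section~\ref{ss.disc}.

\subsection{Main results}
\label{ss.main}

\subsubsection{Parameter regime}

The first two theorems contain the main result of \cite{dHM23}.

\begin{theorem}{\bf [Criterion for equivalence]}
\label{thm:crit}
For every constraint, $\theta_n^*$ converges to a limit $\theta^*\geq0$.\\
(a) If $T^{*\,1/k}\in U(\theta_0)$ for some $\theta_0\geq0$, then $\theta^*=\theta_0$, and the
ensembles are equivalent if and only if the constraint is admissible.\\
(b) If there is no such $\theta_0$, then there is BEE, and $\theta^*$ equals a number $\that(k)$ that
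depends on $k$ only.\\
(c) If $F$ is connected, then every constraint is admissible. For arbitrary $F$, every $T^*$ is the
limit of an admissible constraint.
\end{theorem}

Let $k_0=4.591\ldots$ be the unique root in $(1,\infty)$ of $(k-1)\log(k-1)=k$, and let
$T_0:=(1-1/k_0)^{k_0}$.

\begin{theorem}{\bf [Phase diagram]}
\label{thm:phase}
There is a function $k_c\colon(0,1)\to[k_0,\infty)$, with $k_c(T^*)>\log_2(1/T^*)$, that has the
following properties.\\
(a) $T^*$ lies in the BEE-phase if and only if $k>k_c(T^*)$. Thus, admissible constraints give
equivalence for $\log_2(1/T^*)\leq k\leq k_c(T^*)$, and all constraints give BEE for $k>k_c(T^*)$.\\
(b) The minimum of $k_c$ is $k_0$, and is attained only at $T_0$.\\
(c) $k_c$ is analytic away from $T_0$.\\
(d) $2^{-k_c(T^*)}\sim T^*$ as $T^*\downarrow0$, and $k_c(T^*)\,2^{-k_c(T^*)}\sim1-T^*$ as
$T^*\uparrow1$.
\end{theorem}

For $k>k_0$ the BEE-phase is an interval $(T_1,T_2)=(T_1(k),T_2(k))$. We write $u_i:=T_i^{1/k}$.

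\subsubsection{Replica symmetry}

Call $T^*$ \emph{replica symmetric} if the constant $T^{*\,1/k}$ is, up to null sets, the only
minimiser of $I$ among the graphons with $t(F,h)\geq T^*$. This is the form in which the notion is
used in the proofs of \cite{dHM23}. We will see in Lemma~\ref{lem:rs} that it holds when
\begin{equation}
\label{eq:rs}
d\leq k_0\qquad\text{or}\qquad T^*\notin\big(T_1(d)^{k/d},\,T_2(d)^{k/d}\big),
\end{equation}
and that for $d<k$ this covers neighbourhoods of $T_1(k)$ and $T_2(k)$. In the next two theorems the
constraint is admissible, and $T^*\in(T_1,T_2)$ is replica symmetric.

\begin{theorem}{\bf [Specific relative entropy]}
\label{thm:entropy}
For $i=1,2$,
\[
s_\infty=\that(k)\,[T_i-T^*]+I(T^{*\,1/k})-I(u_i)>0 .
\]
If $d<k$, then $s_\infty=\frac12J''(T_i)\,[T^*-T_i]^2+O(|T^*-T_i|^3)$ as $T^*\to T_i$, with $J''$ given
by \eqref{eq:J}.
\end{theorem}

\begin{theorem}{\bf [Spectral signature]}
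\label{thm:gap}
\[
\delta_\infty=\frac{u_1[T_2-T^*]+u_2[T^*-T_1]}{T_2-T_1}-T^{*\,1/k}<0 .
\]
If $d<k$, then, as $T^*\to T_i$,
\[
\delta_\infty=\Big(\frac{u_2-u_1}{T_2-T_1}-\frac1k\,T_i^{(1-k)/k}\Big)[T^*-T_i]+O(|T^*-T_i|^2).
\]
\end{theorem}

\subsection{Typical graphs}
\label{ss.typ}

The proofs also recover the coexistence picture of \cite{dHM23}. Throughout the BEE-phase, a canonical
sample is close in operator norm to one of the constants $u_1,u_2$, and picks $u_2$ with limiting
probability $(T^*-T_1)/(T_2-T_1)$ (Section~\ref{s.gap}). In the replica symmetric part, a
microcanonical sample for an admissible constraint is close to the intermediate constant $T^{*\,1/k}$
(Lemma~\ref{lem:mic}).

\subsection{Discussion and outline}
\label{ss.disc}

{\bf 1.} Theorems~\ref{thm:crit}--\ref{thm:phase} are proved from textbook facts alone. Their
probabilistic core is the single inequality \eqref{eq:key}, valid for every law on $\cG_n$. It gives
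the free energy, the typical canonical graph and the entropy deficit of the microcanonical ensemble
at once. The shape of the critical curve comes from one monotone function, \eqref{eq:rho}.
Compactness of the space of graphons appears only in Theorems~\ref{thm:entropy}--\ref{thm:gap}, whose
hypothesis is itself a statement about that space.

\medskip\noindent
{\bf 2.} Several ideas are borrowed. Comparing a graph with its conditional edge probabilities via
the chain rule is the basis of the proof by Dupuis and Medvedev \cite[Section~5]{DM22} of the large
deviation principle. They work in the cut norm and pass to graphon limits. We use the trace method and
stay at finite $n$. Proposition~\ref{prop:key} is essentially due to Chatterjee and Diaconis
\cite[Theorems~4.1--4.2]{CD13}, and Lemma~\ref{lem:amgm} is a quantitative form of their use of
H\"older's inequality. Lemma~\ref{lem:minorant} is Maxwell's equal-area rule, which for this function
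appears in \cite{RY13,LZ15}. The link between BEE and non-convexity is the theme of \cite{T15}. The
criterion \eqref{eq:rs} and its proof are due to Lubetzky and Zhao \cite{LZ15}. The use of the implicit
function theorem in Section~\ref{s.phase} and the computation of the mixture weights in
Section~\ref{s.gap} follow \cite{dHM23}.

\medskip\noindent
{\bf 3.} Admissibility loses nothing relative to \cite{dHM23}. That paper starts from the variational
formula of \cite[Theorem~3.4]{dHMRS18}, which amounts to
\[
\lim_{n\to\infty}n^{-2}\log|\Omega_n|=-\inf\{I(h)\colon t(F,h)=T^*\}.
\]
Taking $h$ constant, we see that every constraint for which this formula is valid is admissible. The
formula does not follow from the large deviation principle, whose lower bound applies to open sets and
not to exact level sets. In fact, Remark~\ref{rem:example} gives a disconnected $F$ and a constraint
for which both the formula and the equivalence statement fail. So the condition has to be there, and
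Theorem~\ref{thm:crit}(a) shows that it is the right one. A similar split between connected and
disconnected graphs occurs for local limit theorems \cite{SS22}.

\medskip\noindent
{\bf 4.} Two details differ from the arXiv version of \cite{dHM23}. The quadratic coefficient in
Theorem~\ref{thm:entropy} is printed there without the factor $\frac12$. Also, the replica symmetric
range is written there with $T_i(d)$ in place of $T_i(d)^{k/d}$. At the upper end \eqref{eq:rs} is the
larger range. At the lower end the exponent is needed, since for regular $F$ the condition
\eqref{eq:rs} is also necessary \cite[Theorem~1.1]{LZ15}. We do not treat $T^*<2^{-k}$. Where replica
symmetry is broken we prove BEE, but do not compute $s_\infty$.

\medskip\noindent
{\bf Outline.} Sections~\ref{s.crit}--\ref{s.gap} prove the four theorems in the order stated.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
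\section{Proof of Theorem~\ref{thm:crit}}
\label{s.crit}

\paragraph{The convex minorant.}
Here $k\geq1$ may be real. With $u=x^{1/k}$ and $z=\log\frac{u}{1-u}$,
\begin{equation}
\label{eq:J}
J'(x)=\frac{z}{2k\,u^{k-1}},\qquad J''(x)=\frac{1+\eee^z-(k-1)z}{2k^2\,u^{2k-1}} .
\end{equation}
Thus $J'$ runs from $-\infty$ to $\infty$, and is positive exactly for $x>2^{-k}$. Let $\Jc$ be the
largest convex function below $J$.

\begin{lemma}{\bf [Equal areas]}
\label{lem:minorant}
For $k\leq k_0$, $J'$ is strictly increasing. For $k>k_0$, there is a unique triple $(T_1,T_2,\that)$
with $T_1<T_2$, $J''(T_1)>0$, $J''(T_2)>0$ and
\begin{equation}
\label{eq:maxwell}
J'(T_1)=\that,\qquad J'(T_2)=\that,\qquad\int_{T_1}^{T_2}[J'(x)-\that]\,\dd x=0 .
\end{equation}
It satisfies $\that>0$ and $2^{-k}<T_1<(1-1/k)^k<T_2$. On $(T_1,T_2)$, $\Jc$ is the chord of $J$ and
$\Jc<J$. Elsewhere $\Jc=J$ and $J''>0$.
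\end{lemma}

\begin{proof}
The numerator of $J''$ is strictly convex in $z$ and positive for $z\leq0$. For $k=1$ it is always
positive. For $k>1$ its minimum is $k-(k-1)\log(k-1)$, attained at $u=1-1/k$, and this is negative
exactly when $k>k_0$. The first claim follows.

For $k>k_0$, $J''$ is negative on an interval $(a,b)\ni(1-1/k)^k$ with $a>2^{-k}$, and positive off
$[a,b]$. For $\theta\in[J'(b),J'(a)]$, let $x_1\leq a$ and $x_2\geq b$ solve $J'=\theta$. As a function
of $\theta$, the area $\int_{x_1}^{x_2}(J'-\theta)$ is positive at $J'(b)$, negative at $J'(a)$, and has
derivative $x_1-x_2<0$. So it has a unique zero $\that>J'(b)>0$, which defines the triple, and
$J'(T_1)>0$ gives $T_1>2^{-k}$. On $(T_1,T_2)$, $J'-\that$ is first positive and then negative, so $J$
lies strictly above its chord. Replacing $J$ by the chord produces a function with a non-decreasing
derivative, which is therefore $\Jc$.
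\end{proof}

In both cases $\Jc$ is continuously differentiable on $(0,1)$, $\psi(\theta)=\max_x[\theta x-\Jc(x)]$,
and
\begin{equation}
\label{eq:U}
u\in U(\theta)\quad\Longleftrightarrow\quad \Jc(u^k)=J(u^k)\ \text{ and }\ \Jc'(u^k)=\theta .
\end{equation}
Hence $U(\theta)$ is a single point, except that $U(\that)=\{u_1,u_2\}$. Since $\Jc'(2^{-k})=0$, the
BEE-phase is $(T_1,T_2)$ for $k>k_0$ and is empty for $k\leq k_0$.

\paragraph{The entropy inequality.}
Let $G$ have any law $\P$ on $\cG_n$, and let $A$ be its adjacency matrix. Put the pairs of vertices in
a fixed order, and define a random symmetric matrix $Y$ with zero diagonal by
\[
Y_e:=\P(A_e=1\mid A_f,\ f<e).
\]

\begin{lemma}{\bf [Revealing the edges]}
\label{lem:reveal}
$S_n(\P)=-n^2\,\E[I(Y)]$ and $\E\|h^G-Y\|_\op\leq(2/n)^{1/4}$.
\end{lemma}

\begin{proof}
The chain rule gives $S_n(\P)=\sum_e\E[-2I(Y_e)]$, which is the first claim. Put $M=A-Y$, and expand
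$\tr M^4=\sum_{i,j,p,q}M_{ij}M_{jp}M_{pq}M_{qi}$. A term with a diagonal factor is zero. Any other term
with $i\neq p$ and $j\neq q$ involves four different pairs. Condition on everything revealed before the
last of them. Then three factors are known and the fourth has mean zero, so the term has mean zero. At
most $2n^3$ terms remain, each at most $1$. Hence $\E\|h^G-Y\|_\op^4\leq n^{-4}\,\E\tr M^4\leq2/n$.
\end{proof}

Below, $\int$ and $\Var$ refer to Lebesgue measure on $[0,1]^2$.

\begin{lemma}{\bf [Arithmetic and geometric means]}
\label{lem:amgm}
For $k\geq2$ and every graphon $h$,
\[
t(F,h)\leq\int h^k-\frac1{2k}\Var(h^{k/2}).
\]
\end{lemma}

\begin{proof}
For $a_1,\dots,a_k\geq0$, comparing the two means of
$(a_1a_2)^{k/2},(a_1a_2)^{k/2},a_3^k,\dots,a_k^k$ gives
\[
k\,a_1\cdots a_k\leq a_1^k+\dots+a_k^k-\big(a_1^{k/2}-a_2^{k/2}\big)^2 .
\]
Apply this to the factors in $t(F,h)$ and integrate. With $Z=h^{k/2}$, it remains to check that the
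integral $Q$ of the last square is at least $\frac12\Var Z$. If the first two edges of $F$ are disjoint,
then $Q=2\Var Z$. If they share a vertex, then both brackets in
\[
Z(x,y)-Z(x',y')=[Z(x,y)-Z(x,y')]+[Z(x,y')-Z(x',y')]
\]
have $L^2$-norm $\sqrt Q$, by the symmetry of $Z$. Hence $2\Var Z\leq4Q$.
\end{proof}

\begin{proposition}{\bf [Free energy and near-optimal laws]}
\label{prop:key}
$\mbox{}$\\
(a) $\liminf_n\psi_n(\theta)\geq\psi(\theta)$ for all $\theta\in\R$, and $\psi_n(\theta)\to\psi(\theta)$
for $\theta\geq0$.\\
(b) Let $k\geq2$ and $\theta>0$. If laws $\P_n$ on $\cG_n$ satisfy
$\theta\,\E_n[T]+n^{-2}S_n(\P_n)\to\psi(\theta)$ along a sequence of $n$, then along that sequence
$\min_{u\in U(\theta)}\|h^G-u\|_\op\to0$ in probability.
\end{proposition}

\begin{proof}
Let $\theta\geq0$. The function $D(u):=\psi(\theta)-\theta u^k+I(u)$ is continuous and non-negative,
with zero set $U(\theta)$. By \eqref{eq:count} and Lemmas~\ref{lem:reveal}--\ref{lem:amgm}, every law
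$\P$ satisfies
\begin{equation}
\label{eq:key}
\theta\,\E[T]+n^{-2}S_n(\P)\leq\psi(\theta)-\E\Big[\int D(Y)+\frac{\theta}{2k}\Var(Y^{k/2})\Big]
+\theta k\Big(\frac2n\Big)^{1/4}.
\end{equation}
For $k=1$, where $t(F,Y)=\int Y$, the variance is to be omitted.

(a) By the Gibbs variational principle, $\psi_n(\theta)$ is the maximum over $\P$ of the left-hand side
of \eqref{eq:key}, for any real $\theta$. This gives the upper bound for $\theta\geq0$. For the
Erd\H{o}s--R\'enyi graph with parameter $u$, $Y$ equals $u$ off the diagonal, so the left-hand side
tends to $\theta u^k-I(u)$. This gives the lower bound for all $\theta$.

(b) The expectation on the right of \eqref{eq:key} must tend to zero. Let $V:=(\int Y^{k/2})^{2/k}$, and
let $\xi$ be an independent uniform point of $[0,1]^2$. Then $Y(\xi)^{k/2}-V^{k/2}\to0$ and
$D(Y(\xi))\to0$ in probability. By uniform continuity, also $Y(\xi)-V\to0$ and $D(V)\to0$ in
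probability. Hence $\|Y-V\|_2$ and the distance from $V$ to $U(\theta)$ tend to zero in probability,
and Lemma~\ref{lem:reveal} finishes the proof.
\end{proof}

\paragraph{Proof of (a) and (b).}
Put $\theta^*:=\Jc'(T^*)\geq0$. The function $\psi(\theta)-\theta T^*$ equals $-\Jc(T^*)$ at $\theta^*$.
It is strictly larger at every other $\theta$, because then $T^*$ does not maximise $\theta x-\Jc(x)$.
The function $\phi_n(\theta):=\psi_n(\theta)-\theta T_n^*$ is convex and $1$-Lipschitz, and has its
minimum $n^{-2}S_n(\Pcan)$ at $\theta_n^*$. By Proposition~\ref{prop:key}(a),
$\phi_n(\theta^*)\to-\Jc(T^*)$, and for each $\varepsilon>0$ we have
$\phi_n(\theta^*\pm\varepsilon)>\phi_n(\theta^*)$ when $n$ is large. Therefore
\begin{equation}
\label{eq:can}
\theta_n^*\to\theta^*,\qquad n^{-2}S_n(\Pcan)\to-\Jc(T^*)=\psi(\theta^*)-\theta^*T^*,
\end{equation}
and \eqref{eq:rel} becomes
\begin{equation}
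\label{eq:s}
0\leq n^{-2}S_n(\Pmic\mid\Pcan)=-\Jc(T^*)-n^{-2}\log|\Omega_n|+o(1).
\end{equation}

In case (a), \eqref{eq:U} gives $\theta_0=\theta^*$ and $\Jc(T^*)=I(T^{*\,1/k})$. So \eqref{eq:s} tends
to zero exactly when the constraint is admissible.

In case (b), $k>k_0$ and $T_1<T^*<T_2$, so $\theta^*=\that>0$. Suppose that \eqref{eq:s} tends to zero
along a subsequence. Then Proposition~\ref{prop:key}(b) applies to $\Pmic$ with $\theta=\that$. By
\eqref{eq:count}, the distance from $T(G)$ to $\{T_1,T_2\}$ tends to zero in probability. This is
impossible, since $T(G)=T_n^*\to T^*$. Hence there is BEE. \qed

\paragraph{Proof of (c).}
Fix $v\in(0,1)$. For the Erd\H{o}s--R\'enyi graph with parameter $v$, the edge density tends to $v$ and
$T$ tends to $v^k$ in probability, by Lemma~\ref{lem:reveal} and \eqref{eq:count}. A graph with edge
density $v+o(1)$ has probability $\eee^{n^2I(v)+o(n^2)}$. Hence
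\begin{equation}
\label{eq:typical}
\text{at least }\eee^{-n^2I(v)-o(n^2)}\text{ graphs in }\cG_n\text{ have }T=v^k+o(1).
\end{equation}
Since $T$ takes at most $n^m+1$ values, its most frequent value among these graphs is an admissible
constraint with limit $v^k$. This proves the second claim.

For connected $F$ we correct the count by adding small components. Let $g$ be the greatest common
divisor of the numbers $\hom(F,H)$ over all finite simple graphs $H$.

\begin{lemma}{\bf [Exact counts]}
\label{lem:exact}
Let $F$ be connected. Every large multiple $N$ of $g$ equals $\hom(F,H)$ for a disjoint union $H$ of a
clique on $(1+o(1))N^{1/m}$ vertices and a graph on $o(N^{1/m})$ vertices.
\end{lemma}

\begin{proof}
Since $\hom(F,\cdot)$ is additive over disjoint unions, its values form a semigroup, and so include all
multiples $N\geq N_0$ of $g$ for some $N_0\geq1$. Let $w(N)$ be the least number of vertices needed.
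Take the largest $r$ with $\hom(F,K_r)\leq N-N_0$. As $\hom(F,K_r)$ is a monic polynomial in $r$ of
degree $m$, we have $r\sim N^{1/m}$, and the remainder $N':=N-\hom(F,K_r)$ is a multiple of $g$ with
$N_0\leq N'=O(N^{1-1/m})$. For large $N$ this gives $w(N)\leq2N^{1/m}+w(N')$ with $N'\leq2^{-m}N$. By
induction $w(N)=O(N^{1/m})$, and so $w(N')=o(N^{1/m})$.
\end{proof}

Fix a small $\beta>0$, and define $v\in(0,1)$ by $(1-\beta)^mv^k=T^*-(\beta/2)^m$. Take any graph $G'$
provided by \eqref{eq:typical} on the first $\lfloor(1-\beta)n\rfloor$ vertices. The deficit
$n^mT_n^*-\hom(F,G')$ is a multiple of $g$ and is asymptotic to $(\beta n/2)^m$. By
Lemma~\ref{lem:exact} it can be made up exactly on the remaining vertices, so $G'$ extends to an
element of $\Omega_n$. Hence $\liminf_n n^{-2}\log|\Omega_n|\geq-(1-\beta)^2I(v)$. Letting
$\beta\downarrow0$, so that $v\to T^{*\,1/k}$, we get admissibility. \qed

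\begin{remark}{\bf [A constraint that is not admissible]}
\label{rem:example}
Let $F$ be the disjoint union of an edge and a triangle. Then $k=4<k_0$ and
$T(G)=12n^{-5}e(G)\tau(G)$, where $e$ and $\tau$ count edges and triangles. Let $\alpha=0.6$, and choose
primes $p_n\sim(\alpha n)^3/6$. Lemma~\ref{lem:exact} for the triangle gives $G_n\in\cG_n$ with
$\tau(G_n)=p_n$ and $e(G_n)\sim\frac12\alpha^2n^2$. Put $T_n^*:=T(G_n)$. Then $T^*=\alpha^5$, and
$T^{*\,1/4}\in(0.5,0.6)$. If $G\in\Omega_n$, then $p_n$ divides $e(G)\tau(G)$ and exceeds $e(G)$, so it
divides $\tau(G)$. Hence $e(G)\leq e(G_n)$, and
$\limsup_n n^{-2}\log|\Omega_n|\leq-I(0.36)<-I(T^{*\,1/4})$. By \eqref{eq:s} there is BEE, although the
BEE-phase is empty.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:phase}}
\label{s.phase}

We show that $T_1$ and $T_2$ map $(k_0,\infty)$ monotonically onto $(0,T_0)$ and $(T_0,1)$, and then
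invert them.

\paragraph{Analyticity and monotonicity.}
The Jacobian of \eqref{eq:maxwell} with respect to $(T_1,T_2,\that)$ is triangular, with non-zero
diagonal entries $J''(T_1)$, $J''(T_2)$, $T_1-T_2$. By the implicit function theorem and the uniqueness
in Lemma~\ref{lem:minorant}, the triple is analytic in $k>k_0$.

For $x>2^{-k}$, put $\rho(x):=\partial_k\log J_k'(x)$ and $s:=-\log u=-\frac1k\log x$. From
$J_k'(x)=uz/(2kx)$ we get
\begin{equation}
\label{eq:rho}
k\,\rho(x)=s-1+\frac{s}{1-\eee^{-s}}\cdot\frac1z .
\end{equation}
As $x$ increases, the positive quantities $s$, $s/(1-\eee^{-s})$ and $1/z$ all decrease. So $\rho$ is
strictly decreasing. Differentiating \eqref{eq:maxwell} with respect to $k$ gives
\[
J''(T_i)\,T_i'(k)=\that'(k)-\that\,\rho(T_i),\qquad
\frac{\that'(k)}{\that}=\frac{\int_{T_1}^{T_2}\rho(x)J'(x)\,\dd x}{\int_{T_1}^{T_2}J'(x)\,\dd x}.
\]
The last expression is an average of $\rho$ with a positive weight, so it lies strictly between
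$\rho(T_2)$ and $\rho(T_1)$. Hence $T_1'(k)<0<T_2'(k)$.

\paragraph{The limit $k\downarrow k_0$.}
By monotonicity, $T_1$ and $T_2$ have limits in $(0,1)$. These enclose $T_0$, because
$T_1<(1-1/k)^k<T_2$. The strictly increasing function $J_{k_0}'$ takes the same value at both limits,
so both equal $T_0$.

\paragraph{The limit $k\to\infty$.}
Let $L:=\frac12\log2$ be the maximum of $-I$, and let $z_i:=\log\frac{u_i}{1-u_i}$.
Lemma~\ref{lem:minorant} says that
\begin{equation}
\label{eq:large}
z_i=2k\that\,u_i^{k-1},\qquad\that=\frac{I(u_2)-I(u_1)}{T_2-T_1},\qquad\tfrac12<u_1<1-\tfrac1k<u_2 .
\end{equation}
Since $\that-I(u_2)\geq\psi(\that)\geq L$ and $u_2\to1$, we have $\liminf\that\geq L$. Hence
$T_1\leq u_1^{k-1}\leq(\log k)/(2k\that)\to0$. Also $z_2\geq2k\that/\eee$, so $1-u_2$, $1-T_2$ and
$I(u_2)$ are exponentially small in $k$. The middle identity now reads $\that=-I(u_1)+o(1)$, which
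forces $\that\to L$ and $u_1\to\frac12$. Going through \eqref{eq:large} once more, we see that $T_1$,
$z_1$ and $u_1-\frac12$ are exponentially small, and then so is $\that-L$. Thus $z_2=k\log2+o(1)$, and
\begin{equation}
\label{eq:asymp}
T_1=u_1^k\sim2^{-k},\qquad1-T_2\sim k(1-u_2)\sim k\,2^{-k}.
\end{equation}

\paragraph{The critical curve.}
Define $k_c$ as the inverse of $T_1$ on $(0,T_0)$, as the inverse of $T_2$ on $(T_0,1)$, and by
$k_c(T_0):=k_0$. Then $T^*$ lies in the BEE-phase exactly when $k>k_c(T^*)$. With
Theorem~\ref{thm:crit} this gives (a), and (b) is immediate. The bound $k_c(T^*)>\log_2(1/T^*)$ follows
from $T_1(k)>2^{-k}$ and $T_0>2^{-k_0}$. Part (c) holds because the $T_i$ are analytic with
non-vanishing derivative, and (d) is \eqref{eq:asymp}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:entropy}}
\label{s.entropy}

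Write $u:=T^{*\,1/k}$. In this section we use two standard facts.
\begin{itemize}
\item[(F1)] The generalised H\"older inequality \cite{F92}, in the form used in \cite{LZ15}:
$t(F,h)\leq(\int h^d)^{k/d}$ for every graphon $h$.
\item[(F2)] Graphons modulo cut distance zero form a compact metric space \cite{LS07}, on which all
homomorphism densities are continuous \cite{BCLSV08} and $I$ is lower semi-continuous \cite{CV11}.
\end{itemize}

\begin{lemma}{\bf [Range of replica symmetry]}
\label{lem:rs}
Condition \eqref{eq:rs} implies replica symmetry. If $k>k_0$ and $d<k$, then it holds for all $T^*$ near
$T_1(k)$ or $T_2(k)$.
\end{lemma}

\begin{proof}
By \eqref{eq:U} with $d$ in place of $k$, condition \eqref{eq:rs} says that $u$ maximises
$\theta v^d-I(v)$ over $v$ for some $\theta\geq0$. If $t(F,h)\geq u^k$, then $\int h^d\geq u^d$ by (F1),
and so
\[
I(h)\geq I(u)+\theta\Big(\int h^d-u^d\Big)\geq I(u).
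\]
In case of equality, almost every value of $h$ is a maximiser. If there is one maximiser, then $h=u$
a.e. If there are two, then $\theta>0$, so $\int h^d=u^d$, and again $h=u$ a.e.

For $d<k$, $v^k$ is a strictly convex function of $v^d$. Hence, for $v\neq u_i=T_i(k)^{1/k}$,
\[
I(v)-I(u_i)\geq\that(k)\,(v^k-u_i^k)>\that(k)\,\tfrac kd\,u_i^{k-d}\,(v^d-u_i^d).
\]
So $u_i$ is the \emph{unique} maximiser of a scalar problem with exponent $d$. When $d>k_0$, this puts
$u_i^d$ outside the closed interval $[T_1(d),T_2(d)]$, which proves the second claim.
\end{proof}

\begin{lemma}{\bf [The microcanonical ensemble]}
\label{lem:mic}
If the constraint is admissible and $T^*$ is replica symmetric, then $n^{-2}\log|\Omega_n|\to-I(u)$, and
$\|h^G-u\|_\op\to0$ in $\Pmic$-probability.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:reveal} to $\Pmic$. Then $t(F,Y)\to T^*$ in probability by \eqref{eq:count}, and
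$\E[I(Y)]=-n^{-2}\log|\Omega_n|$. By (F2), every subsequence has a further subsequence along which $Y$
converges in law to a random graphon $W$. Almost surely $t(F,W)=T^*$, and hence $I(W)\geq I(u)$. Lower
semi-continuity and admissibility give
\[
I(u)\leq\E[I(W)]\leq\liminf\E[I(Y)]\leq\limsup\E[I(Y)]\leq I(u).
\]
This proves the first claim. It also shows that $W=u$ almost surely, by uniqueness of the minimiser, so
$\E\int Y\to u$. Since $I''\geq2$,
\[
\E\|Y-u\|_2^2\leq\E[I(Y)]-I(u)-I'(u)\Big(\E\int Y-u\Big)\to0,
\]
and the second claim follows from Lemma~\ref{lem:reveal}.
\end{proof}

By Lemma~\ref{lem:mic} and \eqref{eq:s}, $s_\infty=J(T^*)-\Jc(T^*)$. On $(T_1,T_2)$ this is positive,
and $\Jc(T^*)=J(T_i)+\that\,[T^*-T_i]$ for either $i$. This is the stated formula. If $d<k$, then it
applies near $T_i$ by Lemma~\ref{lem:rs}, and Taylor's theorem with $J'(T_i)=\that$ gives the
expansion. \qed

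%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:gap}}
\label{s.gap}

Let $T^*\in(T_1,T_2)$. By \eqref{eq:can}, Proposition~\ref{prop:key}(b) applies to $\Pcan$ with
$\theta=\that$. So $h^G$ is, with probability tending to one, within $o(1)$ of $u_1$ or $u_2$ in operator
norm. Let $q_n$ be the probability that it is closer to $u_2$. By \eqref{eq:count},
\[
T_n^*=\Ecan[T]=(1-q_n)T_1+q_nT_2+o(1),
\]
so $q_n\to q:=(T^*-T_1)/(T_2-T_1)$. Since $n^{-1}\lambda_n=\|h^G\|_\op\leq1$, it follows that
$n^{-1}\Ecan[\lambda_n]\to(1-q)u_1+qu_2$. On the other hand, $n^{-1}\Emic[\lambda_n]\to T^{*\,1/k}$ by
Lemma~\ref{lem:mic}. The difference is the stated formula. It is negative because $x\mapsto x^{1/k}$ is
strictly concave. It vanishes at $T^*=T_i$, and Lemma~\ref{lem:rs} and Taylor's theorem give the
expansion. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
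\end{document}
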